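\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\op}[1]{\operatorname{#1}}

\begin{document}

\title[Exceptional energies in the Lusternik-Fet theorem]{Exceptional energies in the Lusternik-Fet theorem\\ on twisted cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J46, 58E05}
\keywords{Periodic orbits, Magnetic flows, Ma\~n\'e critical value, Minimax methods}

\begin{abstract}
Asselle and Benedetti proved that a Tonelli Hamiltonian system on a twisted cotangent bundle over a closed non-aspherical manifold has contractible periodic orbits at almost every energy above $e_0$. We show that ``almost every'' cannot be replaced by ``every''. For each $n\geq2$ we exhibit an explicit real-analytic exact magnetic flow on $S^1\times S^n$ with an energy level free of contractible periodic orbits. We also sharpen the theorem: the logarithm of the distance to the set of exceptional energies is always locally integrable.
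\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected manifold $M$, a smooth closed two-form $\sigma$ on it, and a smooth Tonelli Hamiltonian $H:T^*M\to\R$. We write $\Phi_t$ for the flow of the vector field $X$ given by
\[
\imath_X\omega_\sigma\ =\ -dH\,,\qquad \omega_\sigma\ :=\ dp\wedge dq+\pi^*\sigma\,.
\]
If $H=\frac12|p|^2$ for a Riemannian metric $g$, this is the \textit{magnetic flow} of $(g,\sigma)$. Let $e_0(H):=\max_q\min_pH(q,p)$, which vanishes for magnetic flows. Calling an orbit contractible when its projection to $M$ is, we define the set of \textit{exceptional energies}
\[
\E\ :=\ \big\{k>e_0(H)\ \big|\ H^{-1}(k)\text{ carries no contractible periodic orbit}\big\}\,.
\]

Suppose that $M$ is not aspherical, that is, $\pi_l(M)\neq0$ for some $l\geq2$. Extending the theorem of Lusternik and Fet \cite{LF51}, Asselle and Benedetti proved that $\E$ has measure zero \cite[Theorem 1.1]{AB16}. As they recall, Novikov \cite{Nov82} had claimed that $\E$ is empty for mechanical Hamiltonians when $\pi_2(M)\neq0$, but without addressing the compactness of minimax sequences. They left open whether their argument can be carried out at every energy. Our main result says that it cannot, whichever homotopy group is assumed to be non-trivial.

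\begin{theorem}\label{thm:example}
For every $n\geq2$ there are a real-analytic Riemannian metric $g$ and a real-analytic one-form $\vartheta$ on $S^1\times S^n$ such that the magnetic flow of $(g,d\vartheta)$ has no contractible periodic orbit with energy $\frac12$. This energy is the Ma\~n\'e critical value of the universal cover.
\end{theorem}

Here the critical value is $c(g,\sigma):=\inf\sup\frac12|\widetilde\vartheta|^2$, the infimum being taken over the primitives $\widetilde\vartheta$ of the lift of $\sigma$ to the universal cover. The theorem is sharp in two respects.

First, on a non-aspherical manifold every energy above $c(g,\sigma)$ carries a contractible periodic orbit (see \cite{CIPP00,Mer10} and \cite[\S1]{AB16}). Thus, that result fails exactly at the endpoint of its range.

Second, by a theorem of Contreras, Macarini and Paternain \cite{CMP04}, exact magnetic flows on closed surfaces have periodic orbits at all energies. Applied to $S^2$, which covers the only other closed non-aspherical surface, it gives the first half of the next statement. The second half is Theorem \ref{thm:example}.

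\begin{corollary}
The assertion that every exact magnetic flow on a closed non-aspherical manifold has a contractible periodic orbit on every positive energy level is true in dimension two and false in every higher dimension.
\end{corollary}

Magnetic flows are also known to have contractible periodic orbits at every sufficiently low energy. This is due to Ginzburg and G\"urel \cite{GG09} and Usher \cite{Ush09} for symplectic $\sigma$, to Assenza \cite{Ass24} for nowhere vanishing $\sigma$, and to Assenza, Benedetti and Macarini \cite{ABM26} for any $\sigma\not\equiv0$. The classical level without periodic orbits is the horocycle flow \cite{Gin96}. It lives over an aspherical surface, so it has no bearing on the Lusternik-Fet theorem.

\medskip

Our example lives on a Hopf manifold, the quotient of $\R^{n+1}\setminus\{0\}$ by a dilation. It is built from the symbol of a Grushin operator \cite{Gru70}, whose flow is a harmonic oscillator. As for the irrational ellipsoid and Katok's examples \cite{Kat73}, incommensurable frequencies leave only the normal modes periodic. The new point is that the normal modes on which the momentum of the dilations vanishes pass through the origin, and the origin has been removed. A correction term turns the degenerate Grushin metric into a Riemannian one and makes all orbits with non-zero momentum drift. The resulting Hamiltonian is of the type that Ma\~n\'e associates with a vector field \cite{Man92}.

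The same model shows that on simply connected manifolds non-constant periodic orbits may be missing at the energy $e_0(H)$.

\begin{corollary}\label{cor:sphere}
For every $n\geq2$ there is a real-analytic Tonelli Hamiltonian $H$ on $(T^*S^n,dp\wedge dq)$ whose only periodic orbits with energy $e_0(H)$ are two rest points.
\end{corollary}

Since $\E$ need not be empty, one wants to know how large it can be. Ginzburg raised this question for general Hamiltonians in \cite{Gin01}. Our second theorem strengthens the conclusion of \cite[Theorem 1.1]{AB16} under the same hypotheses.

\begin{theorem}\label{thm:size}
If $M$ is not aspherical, then for every compact interval $J\subset(e_0(H),+\infty)$
\[
\int_J\log^+\frac{1}{\op{dist}(k,\E)}\,dk\ <\ +\infty\,.
\]
\end{theorem}

In other words, the closure of $\E$ is locally a Beurling-Carleson set \cite{Car52}. It follows that contractible periodic orbits exist on an \textit{open} set of energies of full measure in $(e_0(H),+\infty)$. Moreover, the $r$-neighbourhood of $\E\cap J$ has measure $o(1/|\log r|)$, so that $\E$ has zero Hausdorff measure for the gauge $r\log(1/r)$. Even some convergent sequences, such as $k_*+1/\log j$, cannot lie in $\E$. The proof combines Struwe's monotonicity argument \cite{Str90}, in the form developed in \cite{Con06,AB16}, with Yomdin's method of polynomial approximation \cite{Yom83}.

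We do not know whether $\E$ can be non-empty when $M$ is simply connected. Nor do we know whether, for non-aspherical $M$, it can contain a subcritical energy or more than one point. In particular, we do not claim that Theorem \ref{thm:size} is optimal.

\medskip

The paper is organized as follows. Section \ref{sec:ex}, which uses no outside results, contains the proofs of Theorem \ref{thm:example} and Corollary \ref{cor:sphere}. In Section \ref{sec:act} we study the action 1-form at an exceptional energy. In Section \ref{sec:size} we prove Theorem \ref{thm:size}.

\section{An exceptional energy level on $S^1\times S^n$}\label{sec:ex}

In this section we construct an energy level over the universal cover of $S^1\times S^n$ and show that it has no closed orbits.

\subsection{The model}
Fix $n\geq2$. Let $\widetilde M:=(\R^n\times\R)\setminus\{0\}$, with coordinates $(x,y)$ and conjugate momenta $(p,\tau)$. The dilations $D_\lambda(x,y):=(\lambda x,\lambda^2y)$, $\lambda>0$, lift to the symplectomorphisms
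\[
D_\lambda(x,y,p,\tau)\ =\ (\lambda x,\lambda^2y,\lambda^{-1}p,\lambda^{-2}\tau)
\]
of $T^*\widetilde M$ with its standard form. Their momentum is
\[
\mu\ :=\ x\cdot p+2y\tau\,.
\]
The map $(s,\xi)\mapsto D_{2^s}\xi$ is an analytic diffeomorphism $\R\times S^n\to\widetilde M$. Hence $M:=\widetilde M/\langle D_2\rangle$ is $S^1\times S^n$, and $\widetilde M$ is its universal cover.

Choose positive numbers $\nu_1,\dots,\nu_n$ with $1\leq\nu_i^2\leq\frac54$ and $\nu_i/\nu_j\notin\mathbb Q$ for $i\neq j$. Put
\[
V:=\sum_{i=1}^n\nu_i^2x_i^2\,,\qquad N:=\sqrt{|x|^4+4y^2}\,,\qquad Q:=|p|^2+V\tau^2\,,
\]
and define the real-analytic function
\begin{equation}\label{eq:F}
F\ :=\ Q+\frac{\mu^2}{N}-2\tau\,.
\end{equation}
We have $F\circ D_\lambda=\lambda^{-2}F$ and $N\circ D_\lambda=\lambda^2N$, so $NF$ descends to $T^*M$.

\begin{lemma}\label{lem:mag}
There are a real-analytic metric $g$ and a real-analytic one-form $\vartheta$ on $M$ with $c(g,d\vartheta)=\frac12$ and with the following property. The magnetic flow of $(g,d\vartheta)$ has a contractible periodic orbit with energy $\frac12$ if and only if the Hamiltonian flow of $F$ has a closed orbit in $\{F=0\}\subset T^*\widetilde M$.
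\end{lemma}

\begin{proof}
The fibrewise quadratic form $NQ+\mu^2$ is positive definite. Indeed, $Q$ is positive definite where $x\neq0$, and at $x=0$ the form equals $N|p|^2+4y^2\tau^2$ with $y\neq0$. Being dilation invariant, it is dual to an analytic metric $g_0$ on $M$. The nowhere vanishing vector field $Y:=N\partial_y$ descends to $M$ as well. Writing $P=(p,\tau)$ and $\vartheta:=g_0(Y,\cdot)$, we find
\begin{equation}\label{eq:mane}
NF\ =\ |P|_{g_0}^2-2P(Y)\ =\ |P-\vartheta|_{g_0}^2-|Y|_{g_0}^2\,.
\end{equation}
Set $g:=|Y|^2_{g_0}\,g_0$. Then $\{NF=0\}=\{|P-\vartheta|_g=1\}$, and this level is regular. The translation $P\mapsto P-\vartheta$ pulls $\omega_{d\vartheta}$ back to the standard form. Therefore, it maps the orbits in $\{NF=0\}$ to the magnetic orbits with energy $\frac12$, up to reparametrization. On the cover, $F$ and $NF$ have the same orbits on their common zero level, again up to reparametrization. A periodic orbit is contractible exactly when its lifts are closed, which proves the stated property.

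Since $|\vartheta|_g=1$, we have $c(g,d\vartheta)\leq\frac12$. If the inequality were strict, there would be $f:\widetilde M\to\R$ and $\epsilon>0$ with $|\vartheta+df|_g\leq1-\epsilon$. As $\vartheta(Y)=|Y|_g$, this gives $df(Y)\leq-\epsilon|Y|_g\leq-\epsilon'$ for some $\epsilon'>0$. For $x\neq0$ we would get
\[
f(x,1)-f(x,-1)\ \leq\ -\epsilon'\int_{-1}^1\frac{dy}{\sqrt{|x|^4+4y^2}}\,.
\]
The right-hand side tends to $-\infty$ as $x\to0$, contradicting the continuity of $f$ at $(0,\pm1)$.
\end{proof}

To write the equations of motion we use the dilation invariant functions
\[
a:=\frac{|x|^2}{N}\,,\qquad b:=\frac{2y}{N}\,,\qquad \beta:=\frac{V-|x|^2}{N}\,,\qquad w:=N\tau\,.
\]
They satisfy $a^2+b^2=1$, $0\leq a\leq1$ and $0\leq\beta\leq\frac14$. Furthermore,
\begin{equation}\label{eq:id}
\partial_xN=2ax\,,\qquad \partial_yN=2b\,,\qquad x\cdot p=\mu-bw\,,\qquad V\tau=(a+\beta)w\,.
\end{equation}
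Hamilton's equations for $F$ read
\begin{equation}\label{eq:ham}
\begin{aligned}
\dot x&=2p+\frac{2\mu}{N}x\,,&\qquad \dot p&=-\tau^2\nabla V-\frac{2\mu}{N}p+\frac{2a\mu^2}{N^2}x\,,\\
\dot y&=2V\tau-2+2b\mu\,,&\dot\tau&=-\frac{4\mu}{N}\tau+\frac{2b\mu^2}{N^2}\,.
\end{aligned}
\end{equation}
The homogeneity of $F$ gives $\dot\mu=2F$. Thus, $\mu$ is constant along every orbit in $\{F=0\}$.

\subsection{Orbits with zero momentum}

\begin{lemma}\label{lem:zero}
There is no closed orbit in $\{F=0,\ \mu=0\}$.
\end{lemma}

\begin{proof}
Suppose that there is one. By \eqref{eq:ham}, $\tau$ is constant along it. If $\tau=0$, then $\dot y=-2$, which is impossible. Hence $\tau\neq0$, and
\[
\ddot x_i\ =\ -4\nu_i^2\tau^2x_i\,,\qquad i=1,\dots,n\,.
\]
The frequencies are pairwise incommensurable and $x$ is periodic, so at most one coordinate $x_i$ is not identically zero. That coordinate has a zero, hence $x=0$ at some instant. At this instant $0=\mu=2y\tau$, so $y=0$. But the origin does not belong to $\widetilde M$.
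\end{proof}

\subsection{Orbits with non-zero momentum}

The remaining orbits are handled by a Lyapunov function.

\begin{lemma}\label{lem:lyap}
Let $G:=Q+\frac12\mu b\tau$. Along every orbit in $\{F=0\}$ we have
\[
\dot G\ =\ -\frac{\mu}{N^2}\,R\,,\qquad\text{where}\quad R\ \geq\ \frac{\mu^2}{4}\,.
\]
In particular, no orbit in $\{F=0,\ \mu\neq0\}$ is closed.
\end{lemma}

\begin{proof}
Define
\[
\Delta\ :=\ N|p|^2+aw^2-a\mu^2\,,\qquad v\ :=\ w-b\mu\,.
\]
By the Cauchy-Schwarz inequality and \eqref{eq:id},
\[
a\Delta\ =\ |x|^2|p|^2+a^2w^2-a^2\mu^2\ \geq\ (\mu-bw)^2+a^2w^2-a^2\mu^2\ =\ v^2\,.
\]
Thus $\Delta\geq0$ where $a>0$, while $\Delta=N|p|^2\geq0$ where $a=0$. Since $a\leq1$, we obtain
\begin{equation}\label{eq:cs}
\Delta\ \geq\ v^2\,.
\end{equation}
Moreover, $NQ=\Delta+a\mu^2+\beta w^2$, so the equation $F=0$ becomes
\begin{equation}\label{eq:level}
2w\ =\ \Delta+(1+a)\mu^2+\beta w^2\,.
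\end{equation}

Using \eqref{eq:id}, \eqref{eq:ham} and $x\cdot\nabla V=2V$, we compute
\begin{align*}
\dot N&=2a\,x\cdot\dot x+2b\dot y=4\big((1+a)\mu-b+\beta bw\big)\,,\\
N\dot b&=2\dot y-b\dot N=4a(w-a-b\mu)+4\beta a^2w\,,\\
N^2\dot\tau&=-4\mu w+2b\mu^2\,,\\
N^2\dot Q&=-4\mu NQ+4\mu^2(a\,x\cdot p+bV\tau)=-4\mu\big(\Delta+\beta w^2-\beta b\mu w\big)\,.
\end{align*}
As $\mu$ is constant, $N^2\dot G=N^2\dot Q+\frac\mu2\big(bN^2\dot\tau+wN\dot b\big)=-\mu R$, with
\[
R=4\Delta+2(1+a)b\mu w-b^2\mu^2-2aw^2+2a^2w+\beta\big((4-2a^2)w^2-4b\mu w\big)\,.
\]
We rewrite the term $2a^2w$ by means of \eqref{eq:level}. Then we substitute $w=v+b\mu$ in the terms that do not contain $\beta$. The outcome is
\[
R=(4+a^2)\Delta-2av^2+2(1-a)b\mu v+(1+a^3)\mu^2+\beta\big((4-a^2)w^2-4b\mu w\big)\,.
\]
Since $4-a^2\geq4b^2$, the coefficient of $\beta$ is at least $(2bw-\mu)^2-\mu^2\geq-\mu^2$. Together with \eqref{eq:cs} and $0\leq\beta\leq\frac14$, this yields
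\[
R\ \geq\ 2v^2-2|\mu v|+\tfrac34\mu^2\ =\ 2\big(|v|-\tfrac12|\mu|\big)^2+\tfrac14\mu^2\,.
\]
Hence, $G$ is strictly monotone along every orbit with $\mu\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemmas \ref{lem:zero} and \ref{lem:lyap}, the level $\{F=0\}$ has no closed orbit. The theorem follows from Lemma \ref{lem:mag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
The quotient of $\widetilde M$ by all dilations is $S^n$, and the symplectic reduction of $T^*\widetilde M$ at $\mu=0$ is $T^*S^n$. By \eqref{eq:mane}, $NF$ reduces to $H=|P|^2-2P(\bar Y)$ for an analytic metric on $S^n$, where $\bar Y$ is the projection of $Y$. This vector field vanishes exactly at the two points represented by $\{x=0\}$. Hence $e_0(H)=\max(-|\bar Y|^2)=0$.

Up to reparametrization, a periodic orbit in $H^{-1}(0)$ lifts to an orbit $z$ of $F$ in $\{F=0,\ \mu=0\}$ with $z(s_0)=D_\lambda z(0)$ for some $s_0,\lambda>0$. Lemma \ref{lem:zero} gives $\lambda\neq1$. Since $\tau$ is constant along $z$, it must vanish. Then $F=0$ implies $p=0$. So $x$ is constant, and it must vanish too. Therefore, the orbit is one of the two zeros of $\bar Y$ in the zero section.
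\end{proof}

\section{The action 1-form at an exceptional energy}\label{sec:act}

From now on $(M,\sigma,H)$ is arbitrary, with $\pi_l(M)\neq0$ for some $l\geq2$. In this section we show that, if the minimax function grows slowly at an exceptional energy, then there are almost closed orbits with many different periods.

\subsection{General setting}
Fix an open interval $I$ with compact closure in $(e_0(H),+\infty)$. As in \cite[\S2]{AB16}, we change $H$ above the energies in $I$ so that $H=\frac12|p|^2+U(q)$ outside a compact set, for a metric $g$ and a function $U$. Let $L$ be the dual Lagrangian and $\nabla$ the Levi-Civita connection of $g$. We give $T^*M$ the Sasaki metric, with distance $d$.

Let $\Lambda_0$ be the space of pairs $\gamma=(x,T)$, where $x\in H^1(\R/\Z,M)$ is contractible and $T>0$. It carries the product of the $H^1$-metric and $dT^2$. We identify $\gamma$ with the $T$-periodic loop $s\mapsto x(s/T)$ and put $p:=d_vL(\gamma,\gamma')$. The action 1-form $\eta_k$ on $\Lambda_0$ is given by
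\begin{align}
\eta_k[(\alpha,0)]&=\int_0^T\Big(\nabla_qL(\gamma,\gamma')[\alpha]+p[\nabla_s\alpha]+\sigma(\alpha,\gamma')\Big)\,ds\,,\label{eq:eta1}\\
\eta_k[\partial_T]&=k-\frac1T\int_0^TH(\gamma,p)\,ds\,,\label{eq:eta2}
\end{align}
where $\nabla_q$ is the horizontal derivative. Its zeros are the contractible periodic orbits with energy $k$. We need the following facts. In the numbering of the arXiv version of \cite{AB16}, they are contained in Theorem 2.6, Propositions 3.3 and 3.4, Lemmas 4.1, 4.3 and 4.4, and the proof of Proposition 4.5.

\begin{proposition}[Asselle-Benedetti]\label{pro:ab}
There are $\varepsilon>0$ and a non-empty class $\mathfrak U$ of continuous maps from the closed ball $B^{l-1}$ to $\Lambda_0$ such that, for each $k\in I$, there exist
\begin{itemize}
\item a set $\mathcal W_k\subset\Lambda_0$;
\item a complete semi-flow $\Psi^k$ on $\Lambda_0$, generated by $-\chi_k\,\sharp\eta_k/\sqrt{1+|\eta_k|^2}$, where $\sharp$ is the metric duality, $0\leq\chi_k\leq1$, and $\chi_k=1$ outside $\mathcal W_k$;
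\item a continuous function $S_k(u):B^{l-1}\to\R$ for every $u\in\mathfrak U$;
\end{itemize}
with the following properties.
\begin{enumerate}[(i)]
\item $S_{k'}(u)=S_k(u)+(k'-k)\,T\circ u$, and the function $c(k):=\inf_{u\in\mathfrak U}\max S_k(u)$ is finite and non-decreasing on $I$.
\item For $u\in\mathfrak U$ and $s\geq0$ we have $\Psi^k_s\circ u\in\mathfrak U$. The difference $S_k(\Psi^k_s\circ u)(\zeta)-S_k(u)(\zeta)$ is the integral of $\eta_k$ along the flow line of $u(\zeta)$ up to time $s$.
\item If $S_k(u)(\zeta)\geq\max S_k(u)-\varepsilon/2$, then $u(\zeta)\notin\mathcal W_k$.
\item A sequence in $\Lambda_0\setminus\mathcal W_k$ with bounded periods and $|\eta_k|\to0$ has a subsequence converging to a zero of $\eta_k$.
\end{enumerate}
\end{proposition}

\subsection{Flow lines with unbounded period}

\begin{lemma}\label{lem:escape}
Let $k\in\E\cap I$, $r>0$ and $B\geq1$ satisfy $k+r\in I$, $Br\leq\varepsilon/2$ and
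\[
c(k+r)-c(k)\ \leq\ (B-1)\,r\,.
\]
Then there is a compact set $\Theta_k\subset[B,B+1]$, of measure at least $\frac12$, every element of which is the period of a loop with $|\eta_k|\leq2Br$.
\end{lemma}

\begin{proof}
Pick $u\in\mathfrak U$ with $\max S_{k+r}(u)\leq c(k+r)+r\leq c(k)+Br$. By (ii) and the definition of $c$, the compact sets
\[
\big\{\zeta\in B^{l-1}\ \big|\ S_k(\Psi_s^k\circ u)(\zeta)\geq c(k)\big\}\,,\qquad s\geq0\,,
\]
are non-empty and decreasing. Take $\zeta$ in their intersection and set $v(s):=\Psi^k_s(u(\zeta))$. By (i),
\[
r\,T(v(0))\ =\ S_{k+r}(u)(\zeta)-S_k(u)(\zeta)\ \leq\ Br\,,
\]
so $T(v(0))\leq B$. Since $\max S_k(\Psi^k_s\circ u)\leq c(k)+Br$ for all $s$, property (iii) shows that $v$ never enters $\mathcal W_k$. Hence $|v'|=|\eta_k|/\sqrt{1+|\eta_k|^2}$, and (ii) gives
\begin{equation}\label{eq:drop}
\int_0^\infty|\eta_k|_{v(s)}\,|v'(s)|\,ds\ \leq\ Br\,.
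\end{equation}
In particular, $|\eta_k|\to0$ along a sequence of points of $v$. As $\eta_k$ has no zeros, (iv) implies that $T\circ v$ is unbounded.

Choose $s_*$ with $T(v(s_*))\geq B+1$, and let $Z$ be the compact set of those $s\in[0,s_*]$ at which $|\eta_k|_{v(s)}\leq2Br$. We have $|(T\circ v)'|\leq|v'|$. So by \eqref{eq:drop}, the image of $[0,s_*]\setminus Z$ under $T\circ v$ has measure at most $\frac12$. The set $\Theta_k:=T(v(Z))\cap[B,B+1]$ has the required properties.
\end{proof}

\subsection{From almost zeros to almost closed orbits}

\begin{lemma}\label{lem:close}
There are $C_1>0$ and a compact sublevel $K$ of $H$ with the following property. If $k\in I$ and $\gamma=(x,T)$ satisfies $T\geq1$ and $\delta:=|\eta_k|_\gamma\leq1/T$, then there is $z\in K$ with
\[
|H(z)-k|\ \leq\ e^{C_1T}\delta\,,\qquad d(\Phi_T(z),z)\ \leq\ e^{C_1T}\delta\,.
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes constants independent of $k$ and $\gamma$. Let $\xi$ be the $H^1$-component of $\sharp\eta_k$ at $\gamma$, so that $\|\xi\|_{H^1}\leq\delta$. Let $e_1(s)$ and $e_2(s)$ be the covectors dual to $(\nabla_t\xi)(s/T)$ and $T^{-1}\xi(s/T)$. Then
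\[
\int_0^T|e_1|^2\,ds\ \leq\ T\delta^2\,,\qquad\int_0^T|e_2|\,ds\ \leq\ \delta\,,
\]
and \eqref{eq:eta1} equals $\int_0^T\big(e_1[\nabla_s\alpha]+e_2[\alpha]\big)ds$ for every $\alpha$. Consequently, $\bar p:=p-e_1$ agrees almost everywhere with an absolutely continuous $T$-periodic covector field, and
\[
\gamma'=d_pH(\gamma,p)\,,\qquad\nabla_s\bar p=-\nabla_qH(\gamma,p)+\sigma(\cdot,\gamma')-e_2\,.
\]
The horizontal and vertical components of $X$ are $d_pH$ and $-\nabla_qH+\sigma(\cdot,d_pH)$. They are uniformly Lipschitz on the fibres, because $H$ is quadratic at infinity. Thus, the loop $\bar z:=(\gamma,\bar p)$ satisfies
\begin{equation}\label{eq:error}
\int_0^T|\bar z'-X(\bar z)|\,ds\ \leq\ \int_0^T\big(C|e_1|+|e_2|\big)\,ds\ \leq\ CT\delta\,.
\end{equation}

Put $h_0:=1-\min H$ and $f:=\sqrt{H+h_0}$. This function has bounded differential and $df[X]=0$. By \eqref{eq:error}, the oscillation of $f\circ\bar z$ is at most $CT\delta$. By \eqref{eq:eta2}, the root mean square of $f(\gamma,p)$ over $[0,T]$ is within $\delta$ of $\sqrt{k+h_0}$. The root mean square of $f(\gamma,p)-f(\bar z)$ is at most $C\delta$. It follows that
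\[
\big|f(\bar z(s))-\sqrt{k+h_0}\big|\ \leq\ CT\delta\ \leq\ C\qquad\forall\,s\,.
\]
Hence $\bar z$ stays in a fixed sublevel $K$, and $|H(\bar z)-k|\leq CT\delta$.

Let $z:=\bar z(0)$. The path $s\mapsto\Phi_{T-s}(\bar z(s))$ joins $\Phi_T(z)$ to $z$. Since $\|d\Phi_t\|\leq e^{Ct}$ on $K$, its length is at most $e^{CT}CT\delta$ by \eqref{eq:error}.
\end{proof}

\section{The size of the exceptional set}\label{sec:size}

In this section we show that the energies and periods of almost closed orbits fill a small part of the plane, and we deduce Theorem \ref{thm:size}. For $B\geq1$ and $0<\delta\leq1$ consider the compact set
\[
\mathcal P(B,\delta):=\Big\{(k,T)\in\R\times[B,B+1]\ \Big|\ \exists\,z\in K:\ |H(z)-k|\leq\delta,\ d(\Phi_T(z),z)\leq\delta\Big\}.
\]

We use three standard facts on semialgebraic sets \cite[Chapters 3, 6, 7]{vdD98}. Here \textit{complexity} refers to the number of variables and to the number and degrees of the defining polynomials, and not to their coefficients.
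\begin{enumerate}[(a)]
\item The complexity of a semialgebraic set bounds the number of its connected components and the complexity of its projections.
\item A surjective semialgebraic map has a semialgebraic right inverse, whose complexity is bounded in terms of that of the map.
\item A semialgebraic map defined on a subset of $\R^2$ is $C^1$ on an open subset of $\R^2$ having full measure in its domain.
\end{enumerate}

\begin{lemma}\label{lem:area}
There is $C_2>0$ such that $\op{area}\mathcal P(B,\delta)\leq e^{C_2B}\sqrt\delta$ for all $B\geq1$ and $0<\delta\leq1$.
\end{lemma}

\begin{proof}
We write $\mathsf a\lesssim\mathsf b$ if $\mathsf a\leq e^{CB}\mathsf b$ with $C$ independent of $B$ and $\delta$. Let $m:=2\dim M+1$ and $\rho:=\delta^{1/(2m)}$. We may assume that $\rho\leq e^{-C_0B}$ for a large constant $C_0$. Otherwise the claim is clear, as $\mathcal P(B,\delta)$ lies in a rectangle of bounded area.

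By Gronwall's inequality, the derivatives of $\Phi(z,T):=\Phi_T(z)$ up to order $2m+1$ are $\lesssim1$ near $K\times[B,B+1]$. Fix finitely many Darboux charts covering $K$. Cover $K\times[B,B+1]$ by $\lesssim\rho^{-m}$ closed cubes of side $\rho$ in the coordinates $(z,T)$, each lying at a definite distance from the boundary of its chart. Since $\rho^{-m}\delta=\sqrt\delta$, it suffices to prove that each cube contributes area $\lesssim\delta$.

Let $\mathcal Q$ be a cube containing a point with $d(\Phi_T(z),z)\leq\delta$. If $C_0$ is large, $\Phi(\mathcal Q)$ lies in the same chart, so $A(z,T):=\Phi(z,T)-z$ is defined on $\mathcal Q$. Let $\hat A$ and $\hat H$ be the Taylor polynomials of degree $2m$ of $A$ and $H$ at the centre of $\mathcal Q$. The errors are $\lesssim\rho^{2m}=\delta$ in $C^1(\mathcal Q)$. Define
\[
\mathcal Y:=\mathcal Q\cap\{|\hat A|\leq\delta'\}\,,\qquad\Pi:=(\hat H,T):\mathcal Y\to\R^2\,.
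\]
For a suitable $\delta'\lesssim\delta$, the contribution of $\mathcal Q$ is contained in $\Pi(\mathcal Y)+[-\delta',\delta']\times\{0\}$. By (a), each horizontal slice of $\Pi(\mathcal Y)$ has a bounded number of components, so this thickening adds area $\lesssim\delta$. It remains to estimate the area of $\Pi(\mathcal Y)$.

Since the flow is Hamiltonian, we have
\[
dH\wedge dT\ =\ \Phi^*\omega_\sigma-\omega_\sigma\,.
\]
In Darboux coordinates the right-hand side is a linear combination, with fixed constant coefficients, of the forms $dA_i\wedge dz_j$ and $dA_i\wedge dA_j$. Replacing $A$ and $H$ by their Taylor polynomials produces an error two-form with coefficients $\lesssim\delta$. The components of $\hat A$ have oscillation at most $2\delta'$ on $\mathcal Y$. Hence, we can write
\begin{equation}\label{eq:forms}
d\hat H\wedge dT\ =\ \sum_jb_j\,df_j\wedge dg_j\,,\qquad\sup|b_j|\cdot\op{osc}_{\mathcal Y}f_j\cdot\op{osc}_{\mathcal Y}g_j\ \lesssim\ \delta\,.
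\end{equation}
Here the number of terms is bounded, and each $f_j,g_j$ is a coordinate or a component of $\hat A$.

By (b), $\Pi$ has a right inverse $\psi:\Pi(\mathcal Y)\to\mathcal Y$ of bounded complexity. By (c), $\psi$ is $C^1$ on an open set $\Omega$ of full measure in $\Pi(\mathcal Y)$. By (a), the fibres of $(f_j,g_j)\circ\psi$ have at most $n_0$ components, with $n_0$ depending only on $m$. A point of $\Omega$ at which the Jacobian of this map is non-zero is isolated in its fibre. So the area formula yields
\[
\int_\Omega\big|\psi^*(df_j\wedge dg_j)\big|\ \leq\ n_0\cdot\op{osc}_{\mathcal Y}f_j\cdot\op{osc}_{\mathcal Y}g_j\,.
\]
As $\psi^*(d\hat H\wedge dT)$ is the standard area form, \eqref{eq:forms} gives $\op{area}\Pi(\mathcal Y)\lesssim\delta$.
\end{proof}

Fix $\kappa>0$ with $(C_1+C_2)\kappa\leq\frac18$. For small $r>0$ put $B(r):=\kappa\log(1/r)$ and
\[
\E_r\ :=\ \big\{k\in\E\cap I\ \big|\ k+r\in I,\ \ c(k+r)-c(k)\leq(B(r)-1)\,r\big\}\,.
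\]

\begin{proposition}\label{pro:count}
There is $r_0\in(0,\frac12)$ such that the following holds for $r\leq r_0$. We have $B(r)\geq2$, and every family of disjoint intervals $[k,k+r)$ with $k\in\E_r$ has total length at most $r^{1/4}$.
\end{proposition}

\begin{proof}
Write $B=B(r)$ and $\delta:=2Br\,e^{C_1(B+1)}+r$. For small $r$ we have
\[
B\geq2\,,\qquad Br\leq\varepsilon/2\,,\qquad 2Br\leq1/(B+1)\,,\qquad\delta\leq1\,.
\]
By Lemmas \ref{lem:escape} and \ref{lem:close}, $[k,k+r)\times\Theta_k\subset\mathcal P(B,\delta)$ for every $k\in\E_r$. Since $\Theta_k$ has measure at least $\frac12$, Lemma \ref{lem:area} bounds the total length by
\[
2e^{C_2B}\sqrt\delta\ =\ O\big(\sqrt B\,r^{3/8}\big)\,.
\]
This is at most $r^{1/4}$ when $r$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Choose a compact interval $J'=[k_-,k_+]\subset(e_0(H),+\infty)$ with $J$ in its interior, and take $I\supset J'$. Let $k_0<\dots<k_j$ be any points of $\E\cap J'$, and set $\ell_i:=k_{i+1}-k_i$. We claim that
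\begin{equation}\label{eq:sum}
\sum_i\ell_i\log^+(1/\ell_i)\ \leq\ C\,,
\end{equation}
with $C$ independent of the chosen points. Let $r_i$ be the integer power of $2$ with $r_i\leq\ell_i<2r_i$. We split the indices into three groups.
\begin{enumerate}
\item The indices with $r_i>r_0$ contribute at most $(k_+-k_-)\log(1/r_0)$.
\item If $r_i\leq r_0$ and $k_i\notin\E_{r_i}$, the monotonicity of $c$ gives
\[
c(k_{i+1})-c(k_i)\ \geq\ \tfrac12B(r_i)\,r_i\ \geq\ \tfrac\kappa4\,\ell_i\log(1/\ell_i)\,.
\]
These indices contribute at most $\frac4\kappa\big(c(k_+)-c(k_-)\big)$.
\item For a given $r\leq r_0$, the indices with $r_i=r$ and $k_i\in\E_r$ contribute at most $2r^{1/4}\log(1/r)$ by Proposition \ref{pro:count}. This is summable over the powers $r\leq r_0$ of $2$.
\end{enumerate}
This proves \eqref{eq:sum}.

Let $\mathcal F:=\{k_0,\dots,k_j\}$. The integral of $\log^+(1/\op{dist}(k,\mathcal F))$ over $[k_i,k_{i+1}]$ is at most $\ell_i(2+\log^+(1/\ell_i))$. Over each of $[k_-,k_0]$ and $[k_j,k_+]$ it is at most $1$. So by \eqref{eq:sum}, the integral over $J'$ is bounded independently of $\mathcal F$. Letting $\mathcal F$ increase to a countable dense subset of $\E\cap J'$, we conclude by monotone convergence that $\log^+(1/\op{dist}(k,\E\cap J'))$ is integrable on $J'$. The theorem follows, because $\E\setminus J'$ is at positive distance from $J$.
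\end{proof}

\end{document}
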